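# Exact Existence Conditions for Charged Hollow Cores in Spherical Painlevé–Gullstrand Coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which Reissner–Nordström fields can be produced by a smooth, static, spherical wall surrounding a flat cavity. For each of the null, weak, strong and dominant energy conditions, we give necessary and sufficient conditions on the cavity radius $a$, the outer radius $R$, the mass $M$ and the charge $Q$. In particular, the null condition implies
$$M>\frac{2Q^2}{3R}+\frac a9\Big(2-\sqrt{4-3Q^2a^2/R^4}\Big).$$
For $|Q|\le R$ this bound is optimal, even under the dominant condition. That condition also imposes a sharp upper limit on the mass, which depends on the thickness of the wall and is set by a stiff fluid. We further obtain, in closed form, the least redshift of the cavity allowed by the null condition. Finally, we realize point-charge, dielectric, Yukawa and Hulthén profiles with smooth metrics that obey all four conditions.

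## 1. Introduction

A charged spherical wall with an empty interior is one of the simplest electrostatic systems, and in general relativity its cavity is a piece of flat spacetime. The wall must withstand both its weight and its Coulomb repulsion. It is natural to ask when matter obeying the classical energy conditions can do this without surface layers.

Abellán, Bolívar and Vasilev [1] studied four electrostatic profiles in a Painlevé–Gullstrand metric with unit lapse. They later showed [2] that at unit lapse a density rising out of a cavity violates the null energy condition, in the bulk or in a surface layer. By releasing the lapse they obtained a family of admissible neutral walls on a certain compactness interval, and they noted that this is not a general existence theorem. Other particular walls have been built from elastic matter [3] and charged dust [4]. Infinitely thin charged shells are classified in [5].

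Several general bounds are also known. Andréasson bounded the compactness of shells of small relative thickness [6], and of charged bodies with $p_r\ge0$ and $p_r+2p_\perp\le\rho$ [7]. For nonnegative pressures and the dominant energy condition, Karageorgis and Stalker [8] found the sharp bound $2m/r\lesssim0.963$, with no cavity prescribed. Böhmer and Harko [9] derived a minimum mass from a Buchdahl-type inequality. These results do not decide whether a wall with given radii, mass and charge exists.

The goal of this paper is to decide that question for all values of the four parameters and for each energy condition (Theorem 1). We also find how close to unity the lapse in the cavity can be (Theorem 2), and we then revisit the examples of [1].

## 2. Painlevé–Gullstrand Metric

We use Gaussian units with $G=c=1$ and allow a general lapse $\alpha(r)$:
$$ds^2=-\alpha^2dt^2+(dr-\beta\,dt)^2+r^2d\Omega^2 .\tag{1}$$
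With $N^2=\alpha^2-\beta^2$, $u=N/\alpha$ and $dT=dt+\beta\,dr/N^2$, this becomes
$$ds^2=-N^2dT^2+\frac{dr^2}{u^2}+r^2d\Omega^2 .\tag{2}$$
We take (2) as the basic form, and smoothness always refers to it. It is more general than (1), since it allows $u>1$. Every solution we construct has $u\le1$ and can also be written as (1).

Using $r$ as a global coordinate loses nothing. In terms of proper radial distance $l$, the null energy condition makes $N^{-1}dr/dl$ nonincreasing. If it is positive at the outer surface, it is positive everywhere inside.

### 2.1 Einstein equations in a local flat frame

Put
$$x=\ln\frac ra,\qquad L=\ln\frac Ra,\qquad v=ru\,\frac{d\ln N}{dr},$$
and let a prime denote $d/dx$. In the static orthonormal frame, the Einstein equations are
$$
\begin{aligned}
8\pi r^2\rho&=1-u^2-2uu',\\
8\pi r^2p_r&=u^2+2uv-1,\\
8\pi r^2p_\perp&=u(u'+v')+v^2 .
\end{aligned}\tag{3}
$$
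A spacetime is thus a curve $z(x)=(u,v)$ in the half-plane $u>0$, and $N$ is recovered from $(\ln N)'=v/u$. This is a variant of Bondi's phase plane [10, 8]. We will often use the combinations
$$\xi=u-v,\qquad \eta=3u+v .$$

### 2.2 Matter content

An enclosed charge $q(r)$ produces the field $q/r^2$, which contributes $\frac{q^2}{8\pi r^4}(1,-1,1)$ to $(\rho,p_r,p_\perp)$. We call the rest of the source the *matter part*. Its force balance, including the Lorentz force, follows from the Bianchi identity.

Throughout, we fix
$$0<a<R,\qquad (M,Q)\neq(0,0),\qquad F:=1-\frac{2M}R+\frac{Q^2}{R^2}>0 .$$
A **hollow configuration** consists of $C^\infty$ functions $N>0$, $u>0$ and $q$ on a neighbourhood of $[0,R]$ such that:

- for $r\le a$, we have $u=1$, $q=0$, and $N$ equals a constant $N_c$;
- for $r\ge R$, we have $N^2=u^2=1-2M/r+Q^2/r^2$ and $q=Q$.

The exterior is continued as Reissner–Nordström. It has no horizon if $|Q|\le R$, but we do not assume this.

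The curve $z$ runs from $(1,0)$ at $x=0$ to a point $z_R=(u_R,v_R)$ at $x=L$, where
$$u_R=\sqrt F,\qquad u_Rv_R=\frac MR-\frac{Q^2}{R^2},\qquad u_R^2+2u_Rv_R=1-\frac{Q^2}{R^2}\le1 .\tag{4}$$

Two fluids play a special role. For $w=\pm1$, setting $p_r=p_\perp=w\rho$ in (3) gives an autonomous system $z'=Z_w(z)$. We call a piece of one of its orbits a *vacuum-energy arc* if $w=-1$ and a *stiff arc* if $w=1$. The length of an arc is its extent in $x$.

## 3. Junction Conditions

### 3.1 Extrinsic curvature and surface layers

A surface of constant $r$ has $K^T{}_T=v/r$ and $K^\theta{}_\theta=K^\varphi{}_\varphi=u/r$. By Israel's conditions [11], a jump of $z$ is a layer with surface density $\sigma$ and pressure $P$ given by
$$4\pi r\sigma=-[u],\qquad 8\pi rP=[u]+[v].$$
Consequently,
$$8\pi r(\sigma+P)=-[\xi],\qquad 8\pi r(\sigma-P)=-[\eta],\qquad 4\pi r(\sigma+2P)=[v].\tag{5}$$

### 3.2 Removal of the layers

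We use layers only as an intermediate step. Let $\mathcal E$ be a finite set of homogeneous linear inequalities on $(\rho,p_r,p_\perp)$ which dust, $(1,0,0)$, satisfies strictly. Every combination of the four energy conditions is of this kind. We say that a jump satisfies $\mathcal E$ if $(\sigma,0,P)$ does.

**Lemma 1.** *Suppose that $z_R$ is reached from $(1,0)$ in one of two ways:*

*(a) by one jump that satisfies $\mathcal E$ strictly;*

*(b) by a jump that satisfies $\mathcal E$, then a vacuum-energy or stiff arc of length in $(0,L]$ that has positive density and satisfies $\mathcal E$, and then a jump that satisfies $\mathcal E$ strictly.*

*Then there is a hollow configuration whose matter part satisfies $\mathcal E$. In case (b), $N_c$ can be made arbitrarily close to $u_R\exp(-\int v\,dx/u)$, with the integral taken over the arc.*

*Proof.* **Strictness.** Let $d=(-1,1)$. Adding a positive multiple of $d$ to a jump, or to $z'$, adds dust. In case (b), move the initial point of the arc by $\delta d$, replace $Z_w$ by $Z_w+\delta d$, and shorten the arc by $\delta$. For small $\delta>0$, all three pieces satisfy $\mathcal E$ strictly and the length is less than $L$.

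**Edges.** Let $\chi(x)=e^{-1/x}$ for $x>0$ and $\chi(x)=0$ otherwise. Starting from $(1,0)$ with $q=0$, solve the first and third equations of (3) for matter with $8\pi r^2\rho=\chi$ and $p_\perp=0$. The radial pressure of this matter, written as $y/(8\pi r^2)$, obeys
$$y'=-\frac vu(\chi+y),\qquad y(0)=0 .$$
Since $\chi$ is increasing, $|y|\le Cx\chi$ for small $x>0$. So $\mathcal E$ holds strictly on a short collar, which joins flat space smoothly.

The same construction run backwards from $z_R$, with $q=Q$ and $\chi(L-x)$, gives the same equation for $y$. It produces a collar that joins the exterior smoothly. Take both collars so short that the jumps, now drawn to their free ends, remain strict.

**Layers.** Replace each jump by a straight segment, traversed at constant speed in a short interval of length $\delta_1$. On it,
$$8\pi r^2(\rho,p_r,p_\perp)=\frac u{\delta_1}\big(-2[u],\,0,\,[u]+[v]\big)+O(1),$$
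so $\mathcal E$ holds strictly for small $\delta_1$. Switch $q$ smoothly from $0$ to $Q$ in the interior of the last segment. This changes the matter part only by $O(1)$.

We can keep the total length below $L$. The equations with $q=0$ are autonomous, so the pieces can be placed end to end, finishing at $x=L$, with flat space before them.

**Corners.** The curve is now continuous and piecewise smooth. At each corner, $q$ is locally constant and both one-sided derivatives satisfy $\mathcal E$ strictly. The inequalities are affine in $z'$, with coefficients continuous in $(x,z)$. They therefore survive a sufficiently fine local mollification.

Finally, define $N$ by $(\ln N)'=v/u$ and $N(R)=u_R$. The collars and segments contribute arbitrarily little to $\int v\,dx/u$, which proves the last statement. ∎

## 4. Energy Conditions

### 4.1 Summary of the conditions

The conditions are:

- null (NEC): $\rho+p_r\ge0$ and $\rho+p_\perp\ge0$;
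- weak (WEC): the NEC together with $\rho\ge0$;
- strong (SEC): the NEC together with $\rho+p_r+2p_\perp\ge0$;
- dominant (DEC): $\rho\ge|p_r|$ and $\rho\ge|p_\perp|$.

The Maxwell field obeys all four. From (3),
$$
\begin{aligned}
8\pi r^2(\rho+p_r)&=2u(v-u'),\\
8\pi r^2(\rho+p_\perp)&=1-u^2+v^2-u\xi',\\
8\pi r^2(\rho-p_r)&=2u(b-u'),\\
8\pi r^2(\rho-p_\perp)&=u(g-\eta'),\\
8\pi r^2(\rho+p_r+2p_\perp)&=2(uv'+uv+v^2),
\end{aligned}\tag{6}
$$
where
$$b=\frac{1-u^2-uv}{u},\qquad g=\frac{1-u^2-v^2}{u}.$$
Stiff arcs are the solutions of $u'=b$, $\eta'=g$.

Consider the circular segment
$$\mathcal G=\{\eta\ge3,\ u^2+v^2<1\}.$$
Its corners are $(1,0)$ and $(\frac45,\frac35)$. In $\mathcal G$ we have $\frac45<u<1$, $0<v<\frac35$ and $\eta<\sqrt{10}$. The stiff fluid has positive density there, because $u^2+2uv-1\ge(1-u)(5u-1)$.

Define $\eta_*(L)$ as the supremum of $\eta$ over all stiff arcs of length at most $L$ that start on the chord $\eta=3$ and stay in $\mathcal G$. This is a maximization over the starting point for an explicit planar system.

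In the coordinates $(u,\eta)$,
$$g=6\eta-10u-\frac{\eta^2-1}u .$$
For fixed $\eta\ge3$ this is strictly concave in $u$, with its maximum at
$$c(\eta)=\sqrt{(\eta^2-1)/10}.$$
The maximal value is $6\eta-2\sqrt{10(\eta^2-1)}$. It decreases from $18-8\sqrt5$ at $\eta=3$ to zero at $\eta=\sqrt{10}$. Hence
$$3<\eta_*(L)\le\min\{\sqrt{10},\ 3+(18-8\sqrt5)L\}.\tag{7}$$
The arc starting at $u=c(3)$ shows that $\eta_*(L)=3+(18-8\sqrt5)L+O(L^2)$ as $L\to0$.

### 4.2 Existence conditions

Put $\mu=M-2Q^2/(3R)$ and $\epsilon=a/R$, and consider the conditions
$$
\begin{aligned}
&\text{(I)}&&3\mu\ge a\quad\text{or}\quad \frac{Q^2a^4}{R^4}<3\mu(4a-9\mu),\\
&\text{(II)}&&3-\frac{5M}R+\frac{2Q^2}{R^2}<\eta_*(L)\sqrt F,\\
&\text{(III)}&&MR>Q^2 .
\end{aligned}
$$
By (4), condition (II) says $\eta_R<\eta_*(L)$ and condition (III) says $v_R>0$.

**Theorem 1.** *Hollow configurations with parameters $(a,R,M,Q)$ exist exactly as follows.*

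| Energy condition | Necessary and sufficient condition |
|---|---|
| NEC | (I) |
| WEC | (I) |
| SEC | (III) |
| DEC | (I) and (II) |
| all four | (II) and (III) |

*Necessity requires the energy condition only for the total source. In the configurations that prove sufficiency, the matter part also obeys it on its own.*

**Theorem 2.** *Every hollow configuration obeying the NEC satisfies*
$$1-\frac{3\mu}a\le N_c<n_+:=\frac13\Big[1-\epsilon^3+\sqrt{(2+\epsilon^3)^2-9\epsilon^2(1-F)}\Big].\tag{8}$$
*Whenever (I) holds, $n_+$ is less than $1$ and is the supremum of $N_c$, both under the NEC and under the WEC.*

The rest of this section proves both theorems.

### 4.3 Null and weak conditions

We compare with the Schwarzschild–de Sitter functions
$$f_n(r)=1-\frac{2a(1-n)}{3r}-\frac{(1-n)(1+3n)\,r^2}{3a^2},$$
which satisfy
$$f_n(a)=n^2,\qquad \frac d{dr}\frac{f_n}{r^2}=-\frac{2\,[r-a(1-n)]}{r^4}.\tag{9}$$

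The value $f_n(R)$ is a convex quadratic in $n$, and
$$f_0(R)=1-\frac{1+2\epsilon^3}{3\epsilon^2}\le0<F .$$
So $f_n(R)=F$ has exactly one positive root, and solving for it gives $n_+$. For $n>0$, the inequality $f_n(R)<F$ is equivalent to $n<n_+$.

Let $n_0=1-3\mu/a$. Then
$$f_{n_0}(R)=1-\frac{2\mu}R-\frac{\mu(4a-9\mu)R^2}{a^4},\qquad F=1-\frac{2\mu}R-\frac{Q^2}{3R^2}.\tag{10}$$
Treating $n_0\le0$ and $n_0>0$ separately, we see that **(I) is equivalent to $n_0<n_+$**. Moreover, (I) implies $\mu>0$. Hence $F<1=f_1(R)$, so that $u_R<1$ and $n_+<1$.

**Necessity.** Assume the NEC and put $W=rN\xi$. From (6),
$$
(\ln\alpha)'=\frac{v-u'}u\ge0,\qquad
\frac{dW}{dr}=\alpha\big[1-8\pi r^2(\rho+p_\perp)\big]\le\alpha,\qquad
\frac d{dr}\frac{N^2}{r^2}=-\frac{2\alpha W}{r^4}.\tag{11}
$$
These identities are standard. The first is discussed in [12], and forms of the other two appear in [13, 14].

Since $\alpha(R)=1$, we have $0<\alpha\le1$. Since $W(a)=aN_c$, it follows that
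$$W\le r-a(1-N_c).\tag{12}$$
At the outer surface $W(R)=R-3\mu$, so $N_c\ge n_0$.

The right side of (12) is positive, so it also bounds $\alpha W$. Comparing (11) with (9), we obtain
$$F=N(R)^2\ge f_{N_c}(R).$$
Equality would force $\alpha\equiv1$ and equality in (12). Then $N_c=\alpha(a)=1$, $F=1$ and $\mu=0$, and (10) would give $M=Q=0$. This case is excluded, so $N_c<n_+$. We have proved (8), and with it (I).

**Sufficiency.** Assume (I), and let $n_+\le n<1$. Jump from $(1,0)$ to $(n,n-1)$. By (5), this is a domain wall with $\sigma=-P>0$. Continue on $a\le r\le R$ with
$$u=\sqrt{f_n(r)},\qquad u\xi=1-\frac{a(1-n)}r .$$
By (9), $f_n/r^2$ is decreasing, and $f_n(R)\ge F>0$, so $f_n$ is positive on this interval. The curve is a vacuum-energy arc of length $L$, with $8\pi\rho=(1-n)(1+3n)/a^2>0$. It ends at
$$u_n=\sqrt{f_n(R)},\qquad \xi_n=\frac{1-\epsilon(1-n)}{u_n}.\tag{13}$$

The target has $\xi_R=[1-\epsilon(1-n_0)]/u_R$. At $n=n_+$ we have $u_n=u_R$, and (I) gives $\xi_n>\xi_R$. For $n$ slightly larger than $n_+$, the jump to $z_R$ therefore has $[u]<0$ and $[\xi]<0$. It satisfies the WEC strictly, and Lemma 1(b) gives the required configuration.

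On the arc $v=u'$, so $N_c$ can be made arbitrarily close to $nu_R/u_n$. This tends to $n_+$ as $n\downarrow n_+$. Theorem 2 and the first two rows of Theorem 1 follow.

### 4.4 Strong condition

By the last identity in (6), the SEC makes $rNv$ nondecreasing. This function vanishes in the cavity and equals $M-Q^2/r$ for $r\ge R$. Hence $MR\ge Q^2$.

If equality held, $rNv$ would vanish on $[a,R]$. Its derivative at $R$, which is $Q^2/R^2$, would then vanish too, giving $Q=M=0$. So (III) is necessary.

Conversely, if $v_R>0$, then (4) gives $u_R<1$. The single jump from $(1,0)$ to $z_R$ has $\sigma>0$ and $\sigma+2P>0$. It satisfies the SEC and the WEC strictly, and Lemma 1(a) applies.

### 4.5 Dominant condition

The DEC gives $u'\le b$ and $\eta'\le g$. Karageorgis and Stalker [8] bounded the quantity $4\eta^2$ by following the stiff orbit that leaves the flat point $(1,0)$. That orbit has infinite length in $x$, so it does not fit into a wall of prescribed thickness. The next lemma solves the problem with the length constraint.

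**Lemma 2.** *A hollow configuration obeying the DEC has $\eta\le\eta_*(L)$ on $[0,L]$.*

*Proof.* We may suppose that $\max\eta>3$. Let $h\in(3,\max\eta)$ be a regular value of $\eta$. Such values are dense by Sard's theorem, so it suffices to prove $h\le\eta_*(L)$.

**Step 1: reduction to a graph.** Let $x_1$ be the first point with $\eta=h$, and let $x_0$ be the last earlier point with $\eta=3$. At $x_1$ we have $0<\eta'\le g$, so $z(x_1)\in\mathcal G$.

Since $\rho\ge0$, the function $r(1-u^2)$ is nondecreasing, and so $u\le1$. For $\eta\ge3$,
$$ub\le(1-u)(1-2u),$$
with strict inequality if $\eta>3$. Thus $u$ cannot increase through $\frac45$ on $[x_0,x_1]$. Since $u(x_1)>\frac45$, we have $u>\frac45$ on the whole interval, and then $u'\le b<0$ on $(x_0,x_1]$.

This part of the curve is therefore a graph $\eta=e(u)$. With $g^+=\max(g,0)$, it satisfies
$$\frac{de}{du}\ge\frac{g^+}b .\tag{14}$$

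**Step 2: a comparison curve.** Choose $\hat x\in[x_0,x_1]$ as follows:

- if $u=c(\eta)$ somewhere on the interval, take such a point;
- if $u<c(\eta)$ throughout, take $\hat x=x_0$;
- if $u>c(\eta)$ throughout, take $\hat x=x_1$.

In each case the corresponding point $(\hat u,\hat\eta)$ lies in $\mathcal G$. Also,
$$\hat u\le c(\hat\eta)\ \text{ if }\hat x<x_1,\qquad \hat u\ge c(\hat\eta)\ \text{ if }\hat x>x_0 .\tag{15}$$

Let $E(u)$ solve $dE/du=g^+(u,E)/b(u,E)$ with $E(\hat u)=\hat\eta$. For $\frac45<u<1$ and $E\ge3$, the right side is nonpositive and locally Lipschitz, and it vanishes for $E\ge\sqrt{10}$. Follow $E$ to the left as far as $u(x_1)$. Follow it to the right until $E$ reaches $3$ or $u$ reaches $u(x_0)$.

By (14) and the comparison theorem for scalar equations,
$$E\ge e\ \text{ for }u\le\hat u,\qquad E\le e\ \text{ for }u\ge\hat u .\tag{16}$$
Hence $E$ takes every value in $(3,h]$.

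**Step 3: the comparison curve is a stiff arc.** We claim that $g>0$ wherever $3<E\le h$.

To the left of $\hat u$, (15) gives $u<c(E)$. If $g\le0$ at such a point, then $g\le0$ for all smaller $u$ at the same value of $\eta$, so $E$ is constant from there on. Since $E(u(x_1))\ge h$, this constant is $h$. Then $g\le0$ at $z(x_1)$, which is false.

To the right of $\hat u$, we have $u>c(E)$. If $g\le0$ at such a point, $E$ again stays constant and cannot approach $3$. This contradicts (16).

The part of the graph with $3<E\le h$ is therefore a stiff orbit in $\mathcal G$. Write it as $u=U(\eta)$.

**Step 4: comparison of lengths.** Let $x_-$ and $x_+$ be the first and last points of $[x_0,x_1]$ with $\eta=\hat\eta$. By (15), (16) and the monotonicity of $c$,
$$u\ge U(\eta)\ge c(\eta)\ \text{ on }(x_0,x_-),\qquad u\le U(\eta)\le c(\eta)\ \text{ on }(x_+,x_1).$$
Since $g$ is concave in $u$ with its maximum at $c(\eta)$, on both intervals
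$$\eta'\le g(u,\eta)\le g(U(\eta),\eta).$$
The length of the stiff orbit is thus
$$\int_3^h\frac{d\eta}{g(U(\eta),\eta)}\le(x_--x_0)+(x_1-x_+)\le L .$$
Because this length is finite, the orbit does not start at the rest point $(1,0)$. It starts on the chord, at some $u\in[\hat u,1)$. It is therefore one of the arcs that define $\eta_*(L)$, and $h\le\eta_*(L)$. ∎

We need one consequence of (4). If $\eta_R\ge3$, then $1\ge6u_R-5u_R^2$. Hence
$$u_R<1\ \text{ and }\ \eta_R\ge3\quad\Longrightarrow\quad u_R\le\tfrac15,\quad v_R\ge\tfrac{12}5 .\tag{17}$$

**Necessity.** The DEC implies the NEC, so (I) holds and $u_R<1$. If $\eta_R\le3$, then (II) follows from (7). Otherwise (17) gives $\eta'(L)\le g<0$. Then $\eta_R<\max\eta\le\eta_*(L)$ by Lemma 2.

**Sufficiency.** Assume (I) and (II). There are three cases.

1. **$\xi_R<1$ and $\eta_R<3$.** The single jump from $(1,0)$ has $\sigma>|P|$ by (5), and Lemma 1(a) applies.

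2. **$\xi_R\ge1$.** Use the domain wall and the vacuum-energy arc of Section 4.3, both of which obey the DEC. In (13), $\xi_n$ exceeds $\xi_R$ at $n=n_+$ and equals $1$ at $n=1$. Let $\bar n\in(n_+,1]$ be the first value with $\xi_n=\xi_R$. There $u_n>u_R$, so $\eta_n=4u_n-\xi_n>\eta_R$. For $n$ slightly below $\bar n$, the final jump has $[\xi]<0$ and $[\eta]<0$, and Lemma 1(b) applies.

3. **$\eta_R\ge3$.** By (II), some stiff arc in $\mathcal G$ of length at most $L$ starts on the chord and ends with $\eta>\eta_R$. The jump from $(1,0)$ to its starting point has $\sigma=P>0$. By (17), the jump from its end to $z_R$ has $[u]<0$, $[v]>0$ and $[\eta]<0$. All three pieces obey both the DEC and the SEC, and the last does so strictly. Lemma 1(b) applies.

It remains to treat all four conditions together. We have shown that (II) and (III) are necessary. Conversely, (III) gives $u_R<1$ and $\xi_R<1$. If $\eta_R<3$, the single jump satisfies all four conditions strictly. If $\eta_R\ge3$, case 3 applies. This completes the proof of Theorem 1. ∎

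## 5. Examples

### 5.1 Charged shell

The quadratic inequality in (I) reads $\mu_-<\mu<\mu_+$, where
$$\mu_\pm=\frac a9\Big(2\pm\sqrt{4-3Q^2a^2/R^4}\Big).$$
If $|Q|a\le R^2$, then $\mu_-<a/3\le\mu_+$, and (I) reduces to $\mu>\mu_-$. If $|Q|a>R^2$, then $F>0$ gives
$$2\mu<R-\frac{R^3}{3a^2}<\frac{2a}3,$$
and (I) reduces to $\mu_-<\mu<\mu_+$. In all cases, the NEC therefore implies
$$|Q|\,a<\frac2{\sqrt3}R^2,\qquad M>\frac{2Q^2}{3R}+\mu_- .\tag{18}$$

Put $\kappa=Q^2/R^2$. Condition (II) can be written as $1-\kappa+5F<2\eta_*\sqrt F$. For $|Q|\le R$, a hollow configuration obeying the DEC thus exists if and only if
$$\frac{2\kappa}3+\frac\epsilon9\Big(2-\sqrt{4-3\kappa\epsilon^2}\Big)<\frac MR<\frac{1+\kappa}2-\frac1{50}\Big(\eta_*-\sqrt{\eta_*^2-5+5\kappa}\Big)^2.\tag{19}$$
The left side is at most $7\kappa/9$. Since $\eta_*>3$, the right side exceeds $\frac{1+\kappa}2-\frac1{50}$ and is positive. So the interval is nonempty, and the mass bound in (18) is optimal in this range.

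The charged shell of [1] has radius $R_1$ and mass $M=Q^2/(2R_1)$. Its inner boundary has $[u]=0$ and $[v]=-Q^2/(2R_1^2)$. It therefore carries a layer with $\sigma=0$ and $P=-Q^2/(16\pi R_1^3)$, in agreement with the general formula of [2]. Inequality (18) shows more: no hollow configuration obeying the NEC has this exterior for $r\ge R_1$, whatever its lapse or matter.

### 5.2 Neutral shell

For $Q=0$, Theorem 1 shows that all four conditions can be met if and only if
$$0<\frac{2M}R<1-\frac1{25}\Big(\eta_*-\sqrt{\eta_*^2-5}\Big)^2 .$$
For thin walls, the upper limit is
$$\frac{24}{25}+\frac{18-8\sqrt5}{25}\ln\frac Ra+O\Big(\ln^2\frac Ra\Big).$$
In particular, every compactness in $(0,\frac{24}{25}]$ occurs for every ratio $a/R$.

For comparison, the explicit family of [2] has $p_r=0$. In that sector $p_\perp=\rho m/[2(r-2m)]$, where $m=r(1-u^2)/2$, so the DEC fails beyond $2m/r=4/5$.

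### 5.3 Dielectric layer

For a uniform layer between $R_1$ and $R_2$, the enclosed charge is
$$q=Q\,\frac{r^3-R_1^3}{R_2^3-R_1^3},$$
so $|q|\le|Q|r^3/R_2^3$ in the layer. The model of [1] therefore has
$$M=\frac12\int_0^\infty\frac{q^2}{r^2}\,dr\le\frac{3Q^2}{5R_2},$$
which again violates (18). Its exterior cannot be retained, but its electric field can, as we now show.

### 5.4 Prescribed fields, including the Yukawa and Hulthén types

Let $q$ be bounded and piecewise continuous, with $q=0$ for $r<R_1$ and $\sup|q|/r<1$. Fix any $a\in(0,R_1)$.

Average the running supremum of $|q|$ over $[r,r+\delta]$ with a smooth nonnegative kernel. For small $\delta$, this gives a smooth, bounded, nondecreasing function $\bar q$ that vanishes for $r\le a$ and satisfies $|q|\le\bar q<r$ for $r>0$. Take
$$u=1-\frac{\bar q}r,\qquad v=\frac{\bar q}r .$$
This is a Majumdar–Papapetrou thick shell of the kind studied in [4]. It is smooth, horizon-free and asymptotically flat, with mass $\bar q(\infty)$.

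Subtracting the Maxwell tensor of $q$ from (3) leaves the matter part
$$\frac{u}{4\pi r^2}\frac{d\bar q}{dr}\,(1,0,0)+\frac{\bar q^2-q^2}{8\pi r^4}\,(1,-1,1).$$
Both terms obey all four energy conditions. Here the matter may extend to infinity, and it is discontinuous where $q$ is, although the total source is smooth.

All four fields of [1] are thus realized without modification, under the following conditions.

| Field | $q(r)$ for $r\ge R_1$ | Sufficient condition |
|---|---|---|
| Charged shell | $Q$ | $\lvert Q\rvert<R_1$ |
| Dielectric layer | as in Section 5.3, then $Q$ | $\lvert Q\rvert<R_2$ |
| Yukawa | $Qe^{-kr}$ | $\lvert Q\rvert e^{-kR_1}<R_1$ |
| Hulthén | $Be^{-kr}(1-e^{-kr})$ | $Be^{-kR_1}(1-e^{-kR_1})<R_1$ |

## 6. Discussion

Each energy condition constrains the wall in a different way.

- **The null condition sets a minimum mass.** The first term, $2Q^2/(3R)$, is the mass of a de Sitter core with a charged surface [15]. The second term, $\mu_-$, is the cost of the cavity. For weak fields the bound becomes $(\frac23+\frac{\epsilon^3}{12})Q^2/R$. It is approached by a domain wall followed by vacuum energy.
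- **The strong condition ignores the cavity radius.** It requires only that the Komar mass $M-Q^2/R$ inside the outer surface be positive.
- **The dominant condition adds a maximum mass for $|Q|<R$.** This is approached by a stiff fluid between two thin layers. For neutral walls, the maximum starts at the thin-shell value $2M/R=24/25$ and grows with the thickness. The number $\eta_*(L)$ is the finite-thickness counterpart of the constant $\frac12\sqrt{37.924}\approx3.079$ obtained numerically in [8].

Theorem 2 measures how far one must depart from the unit lapse of [1], which gives $N_c=1$. For weak fields, the least possible departure is
$$1-n_+\simeq\frac{3\epsilon^2}{2(2+\epsilon^3)}\Big(\frac{2M}R-\frac{Q^2}{R^2}\Big).$$

## 7. Final Remarks

Theorem 1 settles the existence of smooth static spherical walls with a flat cavity and a Reissner–Nordström exterior, for all radii, masses and charges and for each classical energy condition. The criteria are algebraic except for $\eta_*(L)$. We have characterized this function exactly and bounded it explicitly, but we have no elementary formula for it.

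The results concern stress tensors. They do not select an equation of state or establish stability. We have also not determined the full range of $N_c$, or its supremum under the DEC or the SEC. It remains open whether (8) and (18) survive when the wall between the two round boundaries is not spherically symmetric.
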